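# Dynamics of two-dimensional focusing Bose gases via resolvent smoothing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Reichmann's norm approximation for a two-dimensional Bose gas with singular, partly attractive interactions. It covers the scalings $N^\beta$ for all $\beta>0$ and $e^{N^\kappa}$ for $0<\kappa<1/4$, with time-dependent external potentials. A single resolvent turns the Bogoliubov dynamics into an approximate solution of the many-body equation. We need no stability of the second kind, no truncated dynamics and no localization hypothesis, and the rate of convergence improves slightly.

## 1 Introduction

The Hartree and nonlinear Schrödinger (NLS) equations model the motion of a Bose–Einstein condensate. Their derivation from many-body quantum mechanics goes back to [8, 20]. For repulsive interactions of shrinking range, see [6] in three dimensions and [9, 12] in two. Bogoliubov's theory [1] adds a quadratic Hamiltonian for the particles outside the condensate. In the mean-field regime, this was shown in [14] to approximate the dynamics in norm.

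Attractive interactions $w_N=N^{2\beta}w(N^\beta\cdot)$ in two dimensions are harder, because the total energy need not control the kinetic energy. The first derivations of the focusing NLS [4, 10] used a trap and stability of the second kind, $H_N\ge -CN$. Nam and Napiórkowski [17] proved a norm approximation for weak attraction and $\beta<1$. Boßmann, Dietze and Nam [2] allowed arbitrary attraction and $\beta<3/2$, up to the NLS blow-up time.

For weak attraction, Reichmann [19] recently reached every $\beta>0$, as well as exponential scalings. That proof bounds the kinetic energy of the full dynamics through the stability theorem of Junge and Visconti [11]. It then passes through two truncated dynamics, whose particle number is controlled by a long commutator analysis.

We prove the same theorem without these steps. We construct an explicit vector that solves the many-body equation up to an error that is small in norm. The only property of the true evolution that enters the final estimate is conservation of the norm.

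Several ingredients come from earlier work.

- The excitation map and its generator are from [14, 15].
- The energy method for the Bogoliubov equation and the coercivity of the generator on sectors with few excitations are used as in [17]. The logarithmic bounds (8) and (10) appear in [19] and are reproved here.
- Kinetic bounds on the full dynamics were already avoided in [2], by a different method.
- Regularization by resolvents is Yosida's device; see [13] for time-dependent forms. Exponential conjugation of a resolvent is due to Combes and Thomas [5]. For exponential decay in the excitation number of ground states, see [16].

Our contribution is to combine the last two devices into an approximate solution.

### 1.1 Setting

Let $\mathfrak H=L^2(\mathbb R^2)$ and let $\mathfrak H^n$ be its $n$-th symmetric tensor power. On $\mathfrak H^N$ we study

$$
i\partial_t\Psi_N=H_{N,t}\Psi_N,\qquad H_{N,t}=\sum_{j=1}^N\bigl(-\Delta_j+V(t,x_j)\bigr)+\frac1{N-1}\sum_{j<k}w_N(x_j-x_k). \tag{1}
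$$

**Assumption 1.** We have $w_N=\lambda^2w(\lambda\,\cdot)$, where $\lambda\ge e$ may depend on $N$, and we put $\ell=\log\lambda$. The function $w\in L^1\cap L^2$ is real and even. Its negative part satisfies $\int w_-<a^*$, where $a^*$ is the best constant in

$$
\tfrac{a^*}{2}\|f\|_{L^4}^4\le\|\nabla f\|_{L^2}^2\|f\|_{L^2}^2. \tag{2}
$$

**Assumption 2.** The potential $V$ is real, locally bounded, smooth in $x$ and $C^1$ in $t$. All its spatial derivatives of order at least two are bounded, and so are $V(\cdot,0)$ and $\nabla V(\cdot,0)$. There is $0\le v\in L^\infty_{\rm loc}$ such that, on each bounded time interval,

$$
C^{-1}v-C\le V(t,\cdot)\le Cv+C,\qquad |\partial_tV(t,\cdot)|\le C(1+v).
$$

Both assumptions follow from those of [19] for large $N$.

### 1.2 Notation

We fix $T>0$ and work on $[0,T]$, usually suppressing $t$. Constants $C,c>0$ may depend on $T$, $w$, $V$, $v$, $\varphi_0$ and the bound in (6). They never depend on $N$, $\lambda$ or the cutoff $M$. The space $\Sigma^k$ has the norm $\sum_{|\alpha|+|\gamma|\le k}\|x^\alpha\partial^\gamma f\|_{L^2}$, which is equivalent to $\|f\|_{H^k}+\||x|^kf\|_{L^2}$.

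On the Fock space $\mathcal F=\bigoplus_n\mathfrak H^n$ we use the standard operators $a(f)$, $a_x$, $d\Gamma$ and $\mathcal N$. We write $\mathbf 1^{\le m}$ for $\mathbf 1(\mathcal N\le m)$, and similarly for other inequalities, and $\mathcal F^{\le m}=\mathbf 1^{\le m}\mathcal F$. Set

$$
\mathcal K=d\Gamma(1-\Delta+v)+\ell,\qquad \|\xi\|_+=\|\mathcal K^{1/2}\xi\|,
$$

and let $\mathcal Q$ be the form domain of $\mathcal K$. Forms are viewed as maps $\mathcal Q\to\mathcal Q^*$. Linear evolution equations are solved in

$$
\mathcal W=L^\infty(0,T;\mathcal Q)\cap W^{1,\infty}(0,T;\mathcal Q^*).
$$

Every $X\in\mathcal W$ is continuous in $\mathcal F$ and satisfies $\frac d{dt}\|X\|^2=2\operatorname{Re}\langle X,\dot X\rangle$.

We use the following standard result [14, Theorem 8], on $\mathcal F$ or on a single sector. Let $A(t)$ be a weakly $C^1$ family of symmetric forms on $\mathcal Q$ with

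$$
c\mathcal K-C(\mathcal N+\ell)\le A\le C\mathcal K,\qquad \pm\dot A\le C\mathcal K,\qquad \pm i[A,\mathcal N]\le C\mathcal K. \tag{3}
$$

Then $i\dot X=AX$ has a unique solution in $\mathcal W$ for each $X(0)\in\mathcal Q$, and $\|X(t)\|_+\le C'\|X(0)\|_+$ with $C'$ depending only on $c,C,T$. This bound is Grönwall's lemma for the expectation of $A+C(\mathcal N+\ell)$. Applied with $N$-dependent constants, the result also gives the solution of (1).

## 2 Main results and proof strategy

### 2.1 Main results

The condensate $u=u_N$ solves the Hartree equation

$$
i\dot u=hu,\qquad u(0)=\varphi_0,\qquad h=-\Delta+V+W-\mu, \tag{4}
$$

where $W=w_N*|u|^2$ and $\mu=\frac12\int W|u|^2$. Let $q=1-|u\rangle\langle u|$, and let $\mathcal F_\perp(t)\subset\mathcal F$ be the Fock space over $q(t)\mathfrak H$. Define

$$
\tilde K_1(x,y)=u(x)w_N(x-y)\overline{u(y)},\qquad \tilde K_2(x,y)=u(x)w_N(x-y)u(y),
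$$

and put $K_1=q\tilde K_1q$ and $K_2=(q\otimes q)\tilde K_2$. The Bogoliubov equation is

$$
i\dot\Phi=\mathbb H\Phi,\qquad \mathbb H=d\Gamma(h+K_1)+P+P^*,\qquad P=\frac12\iint\overline{K_2(x,y)}\,a_xa_y\,dx\,dy. \tag{5}
$$

Its flow maps $\mathcal F_\perp(0)$ into $\mathcal F_\perp(t)$, because $u$ solves (4) and $a(u)$ commutes with $d\Gamma(K_1)+P+P^*$; see [14].

**Theorem 1 (Norm approximation).** *Suppose Assumptions 1 and 2 hold, and let $\varphi_0\in\Sigma^4$ be normalized in $L^2$. Let $\Phi=(\phi^{(k)})_{k\ge0}$ solve (5) with a normalized initial datum $\Phi_0\in\mathcal F_\perp(0)$ such that*

$$
\langle\Phi_0,d\Gamma(1-\Delta+v)\Phi_0\rangle\le C. \tag{6}
$$

*Let $\Psi_N$ solve (1) with $\Psi_N(0)=\sum_{k=0}^N\varphi_0^{\otimes(N-k)}\otimes_s\phi^{(k)}(0)$. Then, for all $N\ge2$ and $t\in[0,T]$,*

$$
\Bigl\|\Psi_N(t)-\sum_{k=0}^Nu(t)^{\otimes(N-k)}\otimes_s\phi^{(k)}(t)\Bigr\|^2\le C\biggl[\Bigl(\frac{\ell^2}{N}\Bigr)^{1/3}+\frac{\ell^2}{\sqrt N}\biggr]. \tag{7}
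$$

*In particular, for large $N$ the left side is at most $C_{T,\alpha}N^{-\alpha}$ in each of the following cases:*

1. *$\lambda=N^\beta$ with fixed $\beta>0$, and $\alpha<1/3$;*
2. *$\lambda=e^{N^\kappa}$ with $0<\kappa<1/4$, and $\alpha\le\min(1/2-2\kappa,\ 1/3-2\kappa/3)$.*

**Remarks.**

1. This contains [19, Theorem 1], where the second range is $\alpha<\min(1/2-2\kappa,\ 1/3-7\kappa/6)$. We do not use the hypotheses $w^2\le C(1-\Delta)$ and $\langle\Psi_N(0),\sum_j|x_j|^s\Psi_N(0)\rangle\le CN$ made there.

2. The condition $\int w_-<a^*$ serves only to bound $\|u\|_{H^1}$. Without it, (7) holds with a constant that also depends on $\sup_{t\le T}\|u(t)\|_{H^1}$. For $V=0$ and bounded, compactly supported $w$, the one-body estimate [2, Lemma 10] bounds this quantity uniformly before the NLS blow-up time. For the data of Theorem 1, this removes the restriction $\beta<3/2$ from the norm approximation in [2].

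Let $\varphi$ solve the NLS, that is, (4) with $w_N$ replaced by $a\delta_0$, where $a=\int w$.

**Corollary 2 (NLS evolution of the condensate).** *In both cases of Theorem 1, the one-particle reduced density matrix $\gamma^{(1)}_{\Psi_N(t)}$ converges to $|\varphi(t)\rangle\langle\varphi(t)|$ in trace norm.*

### 2.2 Roadmap of the proof

Sections 3 and 4 contain the bounds on $u$ and $\Phi$. In Section 5 we rewrite (1) as $i\dot\Phi_N=\mathcal G\Phi_N$ and estimate $\mathcal G-\mathbb H$.

If $i\dot\Xi=\mathcal G\Xi+r$, then $\|\Phi_N-\Xi\|$ grows at a rate of at most $\|r\|$. The vector $\Phi$ itself is a poor choice of $\Xi$, since even after a cutoff in $\mathcal N$ its residual is small only in $\mathcal Q^*$. In Section 6 we take instead

$$
\Xi=(1+\varepsilon A)^{-1}f(\mathcal N)\Phi .
$$

Here $f$ cuts off at $2M$ excitations, and $A$ is the restriction of $\mathcal G$ to $\mathcal F^{\le3M}$, shifted to be positive. The resolvent converts smallness in $\mathcal Q^*$ into smallness in norm, and it almost commutes with the evolution.

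The restriction leaves a boundary term at $\mathcal N=3M$, with a coefficient as large as $\lambda N$. But the resolvent decays exponentially in $\mathcal N$, so $\Xi$ has size $e^{-M}$ there. This suffices once $M$ is well above $\log\lambda$. We choose $M$ in Section 7.

## 3 Hartree equation

**Lemma 3.** *Equation (4) has a unique solution in $C([0,T];\Sigma^4)$. It lies in $C^1([0,T];\Sigma^1\cap L^\infty)$ and satisfies $\|u\|_{\Sigma^4}+\|\dot u\|_{\Sigma^2}\le C$.*

*Proof.* We use the Brezis–Gallouet argument [3], as in [17]. The linear propagator of $-\Delta+V$, constructed in [7], is strongly continuous and bounded on $\Sigma^4$ for times in $[0,T]$. The bound holds because $[-\Delta+V,x^\alpha\partial^\gamma]$ is bounded from $\Sigma^4$ to $L^2$ when $|\alpha|+|\gamma|\le4$. The nonlinearity $(W-\mu)u$ is locally Lipschitz on $\Sigma^4$. Hence there is a unique local solution, which has $\|u\|_{L^2}=1$ and continues as long as $\|u\|_{\Sigma^4}$ stays bounded.

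Consider the energy $\mathsf e=\|\nabla u\|^2+\int V|u|^2+\mu$. Young's inequality and (2) give $\mu\ge-(\int w_-/a^*)\|\nabla u\|^2$. Therefore

$$
\mathsf e+C\ge c\Bigl(1+\|\nabla u\|^2+\int v|u|^2\Bigr),\qquad \dot{\mathsf e}=\int\partial_tV|u|^2\le C(\mathsf e+C).
$$

By Grönwall's lemma, $\|u\|_{H^1}\le C$. The Brezis–Gallouet inequality then gives $\|u\|_\infty^2\le C\log(2+\|u\|_{H^2})$.

The product estimate $\|fg\|_{H^4}\le C(\|f\|_\infty\|g\|_{H^4}+\|g\|_\infty\|f\|_{H^4})$ and $\|w_N\|_{L^1}=\|w\|_{L^1}$ yield

$$
\|(W-\mu)u\|_{\Sigma^4}\le C\|u\|_\infty^2\|u\|_{\Sigma^4}.
$$

By Duhamel's formula, $y=2+\|u\|_{\Sigma^4}$ satisfies $y(t)\le C+C\int_0^ty\log y$. Thus $y\le C$ on $[0,T]$.

Finally, (4) shows that $\dot u$ is bounded in $\Sigma^2$ and continuous in $L^2$. By interpolation it is continuous in $\Sigma^1\cap L^\infty$. ∎

We will use three consequences freely:

- $u$ and $\dot u$ are bounded in $H^1\cap L^\infty$;
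- $q$ and $\dot q$ are bounded operators on $L^2$, $H^1$ and $H^{-1}$;
- $W$, $\mu$, the operators with kernels $\tilde K_1$ and $\tilde K_2$, and their time derivatives are bounded on $L^2$.

## 4 Bogoliubov equation

**Lemma 4 (Bogoliubov dynamics).** *Under (6), equation (5) has a unique solution in $\mathcal W$. For every integer $M\ge1$,*

$$
\|\Phi\|_+^2\le C\ell, \tag{8}
$$

$$
\|\min(\mathcal N+1,M)\,\Phi\|^2\le C(M+\ell^2). \tag{9}
$$

Both bounds rest on the next lemma. Its second part is a variant of the pairing estimate in [18].

**Lemma 5.** *For all $y\in\mathbb R^2$ and $\xi\in\mathfrak H^n\cap\mathcal Q$,*

$$
|w_N(\cdot-y)|\le C\ell(1-\Delta), \tag{10}
$$

$$
\|P\xi\|+\|\dot P\xi\|\le C\bigl(n\|\xi\|+\sqrt\ell\,\|\xi\|_+\bigr). \tag{11}
$$

*Proof.* Split $f\in H^1$ at frequency $\lambda$ as $f_<+f_>$. Cauchy–Schwarz in Fourier space gives $\|f_<\|_\infty^2\le C\ell\|f\|_{H^1}^2$, and (2) gives $\|f_>\|_{L^4}^2\le C\lambda^{-1}\|f\|_{H^1}^2$. Since $\|w_N\|_{L^1}\le C$ and $\|w_N\|_{L^2}\le C\lambda$, we obtain (10).

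By (10) and Cauchy–Schwarz,

$$
\Bigl|\int\bar f\,u\,w_N(\cdot-y)\Bigr|\le C\sqrt\ell\,\|f\|_{H^1}.
$$

Hence $\|\tilde K_2(\cdot,y)\|_{H^{-1}}\le C\sqrt\ell\,|u(y)|$. Integrating in $y$ and using the bounds on $q$, we find

$$
\|K_2\|_{\rm op}\le C,\qquad \|(1-\Delta_x)^{-1/2}K_2\|_{\rm HS}^2\le C\ell.
$$

The same bounds hold for $\dot K_2$ by the product rule, so it suffices to treat $P$.

Let $n\ge2$, since otherwise $P\xi=0$. Put $S=(1+\frac\ell n(1-\Delta))^{1/2}$ and $k=S_x^{-1}K_2$. Then $\|k\|_{\rm op}\le C$ and $\|k\|_{\rm HS}^2\le Cn$. A singular value decomposition $k=\sum_js_j\,e_j\otimes f_j$ gives $2P=\sum_js_j\,a(f_j)a(Se_j)$. For a unit vector $\xi'\in\mathfrak H^{n-2}$, Cauchy–Schwarz and the commutation relations yield

$$
\begin{aligned}
|\langle\xi',2P\xi\rangle|^2&\le\sum_js_j^2\|a^*(f_j)\xi'\|^2\ \sum_j\|a(Se_j)\xi\|^2\\
&\le\bigl(\|k\|_{\rm HS}^2+n\|k\|_{\rm op}^2\bigr)\langle\xi,d\Gamma(S^2)\xi\rangle\\
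&\le Cn\Bigl(n\|\xi\|^2+\frac\ell n\|\xi\|_+^2\Bigr).
\end{aligned}
$$

This is (11). ∎

*Proof of Lemma 4.* On $\mathfrak H^n$ we have $n\|\xi\|\le\sqrt n\|\xi\|_+$. Summing (11) over the sectors therefore gives, for all $\xi,\xi'\in\mathcal Q$,

$$
|\langle\xi',P\xi\rangle|+|\langle\xi',\dot P\xi\rangle|\le C\|(\mathcal N+\ell)^{1/2}\xi'\|\,\|\xi\|_+. \tag{12}
$$

Also $[\mathbb H,\mathcal N]=2(P-P^*)$. Together with Assumption 2 and Lemma 3, this shows that $\mathbb H$ satisfies (3). Existence, uniqueness and (8) follow, since $\|\Phi_0\|_+^2\le C\ell$.

For (9), let $g(n)=\min(n+1,M)$ and $g=g(\mathcal N)$. The difference $g(n+2)^2-g(n)^2$ lies between $0$ and $8g(n)$, and it vanishes unless $n+2\le M$. By (11) and (8),

$$
\frac d{dt}\|g\Phi\|^2=\langle\Phi,i[P+P^*,g^2]\Phi\rangle\le16\|g\Phi\|\,\|P\mathbf 1^{\le M}\Phi\|\le C\|g\Phi\|\bigl(\|g\Phi\|+\ell\bigr).
$$

Initially, $\|g\Phi_0\|^2\le M\langle\Phi_0,(\mathcal N+1)\Phi_0\rangle\le CM$. Grönwall's lemma gives (9). ∎

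## 5 Bogoliubov's approximation

Let $U(t):\mathfrak H^N\to\mathcal F_\perp(t)\cap\mathcal F^{\le N}$ be the unitary map of [15], given by

$$
U^*(\psi^{(k)})_{k=0}^N=\sum_{k=0}^Nu^{\otimes(N-k)}\otimes_s\psi^{(k)}.
$$

Both $U$ and $U^*$ are polynomials in $u$ and $\bar u$, and $u$ is $C^1$ in the form domain of $1-\Delta+v$. Hence $\Phi_N=U\Psi_N$ belongs to $\mathcal W$, with $\Phi_N(0)=\mathbf 1^{\le N}\Phi_0$.

Put $b_x=a_x-u(x)a(u)$. This is $a_x$ with $q$ applied to the annihilated variable. The computation in [14, Lemma 6 and Appendix B] gives

$$
i\dot\Phi_N=\mathcal G\Phi_N,\qquad \mathcal G=\mathbf 1^{\le N}(\mathbb H+\mathcal E)\mathbf 1^{\le N},\qquad \mathcal E=\sum_{j=0}^3(E_j+E_j^*)+E_4, \tag{13}
$$

where

$$
\begin{aligned}
E_0&=\frac{1-\mathcal N}{2(N-1)}\,d\Gamma\bigl(q(W+\tilde K_1-\mu)q\bigr),\\
E_1&=-\frac{\mathcal N\sqrt{N-\mathcal N}}{N-1}\,a(qWu),\\
E_2&=\biggl(\frac{\sqrt{(N-\mathcal N)(N-\mathcal N-1)}}{N-1}-1\biggr)P,\\
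E_3&=\frac{\sqrt{N-\mathcal N}}{N-1}\iint w_N(x-y)\,\overline{u(x)}\,b_y^*b_xb_y\,dx\,dy,\\
E_4&=\frac1{2(N-1)}\iint w_N(x-y)\,b_x^*b_y^*b_xb_y\,dx\,dy.
\end{aligned}
$$

The external potential does not affect this algebra. Indeed, $i\dot U=d\Gamma(h)U-U\,d\Gamma(h)$, so the generator is $d\Gamma(h)+U(H_{N,t}-d\Gamma(h))U^*$, and $-\Delta+V$ cancels in the second term. That term is expanded by inserting $a_x=u(x)a(u)+b_x$, after which conjugation by $U$ replaces $a(u)$ by $\sqrt{N-\mathcal N}$.

We regard $\mathcal G$ as a symmetric form on the fixed space $\mathcal F^{\le N}\cap\mathcal Q$. Our approximate solution therefore need not lie in $\mathcal F_\perp(t)$.

**Lemma 6.** *For $n\le N$, $\xi,\xi'\in\mathfrak H^n\cap\mathcal Q$ and $0\le j\le3$,*

$$
\|E_j\xi\|\le Cn\sqrt{\ell/N}\,\|\xi\|_+,\qquad |\langle\xi',E_4\xi\rangle|\le C\frac{n\ell}{N}\|\xi'\|_+\|\xi\|_+. \tag{14}
$$

*The same bounds hold for the time derivatives. Moreover,*

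$$
\|P\xi\|+\|E_j\xi\|\le C\lambda N\|\xi\|. \tag{15}
$$

*Proof.* The operators $E_0$ and $E_1$ have norm at most $Cn^{3/2}N^{-1/2}$ on $\mathfrak H^n$. The coefficient of $P$ in $E_2$ is at most $Cn/N$ in absolute value. Since $\sqrt n\|\xi\|\le\|\xi\|_+$ and $n\le N$, these facts and (11) give (14) for $j\le2$.

By (10) and the boundedness of $q$ on $H^1$,

$$
\iint|w_N(x-y)|\,\|b_xb_y\xi\|^2\,dx\,dy\le C\ell n^2\|(1-\Delta_1)^{1/2}\xi\|^2\le C\ell n\|\xi\|_+^2.
$$

Cauchy–Schwarz now gives the bound on $E_4$. It also gives the bound on $E_3$, because for $\eta\in\mathfrak H^{n-1}$,

$$
\iint|w_N(x-y)|\,|u(x)|^2\|b_y\eta\|^2\,dx\,dy\le Cn\|\eta\|^2.
$$

A time derivative replaces one factor $u$, $q$, $W$, $\mu$, $\tilde K_1$ or $P$ by its derivative. Each of these obeys the same estimates as the original factor.

For (15), we have $\|K_2\|_{L^2}\le C\lambda$, so $\|P\xi\|\le C\lambda n\|\xi\|$. This also bounds $E_2$, and $E_0,E_1$ were bounded above. For $E_3$, put all of $w_N$ in the factor containing $\eta$. This gives

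$$
|\langle\eta,E_3\xi\rangle|\le CN^{-1/2}\|w_N\|_{L^2}\,n^{3/2}\|\eta\|\|\xi\|\le C\lambda N\|\eta\|\|\xi\|.\qquad∎
$$

Each $E_j$ with $j\le3$ lowers $\mathcal N$ by $0$, $1$ or $2$. Summing (14) over the sectors gives, on $\mathcal F^{\le N}\cap\mathcal Q$,

$$
|\langle\xi',E_j\xi\rangle|+|\langle\xi',\dot E_j\xi\rangle|\le C\sqrt{\ell/N}\,\|(\mathcal N+1)\xi'\|\,\|\xi\|_+,\qquad 0\le j\le3. \tag{16}
$$

## 6 From the full to the Bogoliubov dynamics

In this section $N$ is large, $\ell\le N^{1/4}$, and $M$ is an integer with $2N^{1/4}\le M\le\sqrt N$. Set

$$
\delta=\frac{\sqrt{M+\ell^2}}{M},\qquad \varepsilon=\frac{\delta^2}{\ell}.
$$

Note that $\ell\le\delta M$ and $\delta\ge N^{-1/4}$.

Let $G=\mathbf 1^{\le3M}\mathcal G\,\mathbf 1^{\le3M}$, considered on $\mathcal F^{\le3M}$. Since $M\ell/N\le N^{-1/4}$, Lemma 6 and (16) show two things on this space:

- $E_j$ and $\dot E_j$, for $j\le3$, satisfy the bound (12) in place of $P$;
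- $\pm E_4$ and $\pm\dot E_4$ are at most $CN^{-1/4}\mathcal K$.

Conjugation by $e^{\mathcal N}$ and commutation with $\mathcal N$ only multiply each term of $G$ by a fixed constant. Conjugation leaves the number-preserving terms unchanged. Consequently, we can fix $\omega>0$, independent of $N$, $\lambda$ and $M$, such that $A=G+\omega(\mathcal N+\ell)$ satisfies

$$
c\mathcal K\le A\le C\mathcal K,\qquad \operatorname{Re}\langle\xi,e^{\mathcal N}Ae^{-\mathcal N}\xi\rangle\ge0. \tag{17}
$$

For the same reason, $G'=\dot G+i\omega[G,\mathcal N]$ satisfies $\pm G'\le C\mathcal K$.

Define $R=(1+\varepsilon A)^{-1}$. On $\mathcal F^{\le3M}$ it maps $\mathcal Q^*$ to $\mathcal Q$. It is strongly $C^1$ between these spaces, with $\dot R=-\varepsilon R\dot GR$.

**Lemma 7.** *For $\xi\in\mathcal F^{\le3M}$, with $\xi\in\mathcal Q$ in (19),*

$$
\|R\xi\|\le\|\xi\|,\qquad \|R\xi\|_+\le C\varepsilon^{-1/2}\|\xi\|, \tag{18}
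$$

$$
\|(1-R)\xi\|+\|(i\dot R-[G,R])\xi\|\le C\varepsilon^{1/2}\|\xi\|_+, \tag{19}
$$

$$
\|e^{\mathcal N}R\xi\|\le\|e^{\mathcal N}\xi\|. \tag{20}
$$

*Proof.* The spectral theorem for $A$ and (17) give (18), the first term of (19), and $\|R\xi\|_+\le C\|\xi\|_+$.

Since $R$ commutes with $A$,

$$
[G,R]=-\omega[\mathcal N,R]=-\varepsilon\omega R[G,\mathcal N]R.
$$

Hence $i\dot R-[G,R]=-i\varepsilon RG'R$. The second term of (19) follows from

$$
\varepsilon|\langle R\eta,G'R\xi\rangle|\le C\varepsilon\|R\eta\|_+\|R\xi\|_+\le C\varepsilon^{1/2}\|\eta\|\|\xi\|_+.
$$

Finally, $\chi=e^{\mathcal N}R\xi$ solves $\chi+\varepsilon e^{\mathcal N}Ae^{-\mathcal N}\chi=e^{\mathcal N}\xi$. Pairing with $\chi$ and using (17) gives $\|\chi\|^2\le\|\chi\|\|e^{\mathcal N}\xi\|$, which is (20). ∎

Let $f(n)$ equal $1$ for $n\le M$ and $0$ for $n\ge2M$, and be affine in between. Write $f=f(\mathcal N)$.

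**Lemma 8 (Approximate solution).** *The vector $\Xi=Rf\Phi$ belongs to $\mathcal W$ and satisfies*

$$
\|\Xi-\Phi\|\le C\delta,\qquad \|i\dot\Xi-\mathcal G\Xi\|\le C\Bigl(\delta+\frac{\ell M}{\sqrt N}\Bigr).
$$

*Proof.* Membership in $\mathcal W$ follows from the regularity of $R$ and $\Phi$. Lemma 4 gives

$$
\|\Phi\|_+\le C\sqrt\ell,\qquad \|(\mathcal N+1)\mathbf 1^{\le3M}\Phi\|\le C\delta M,\qquad \|\mathbf 1^{\ge M-1}\Phi\|\le C\delta. \tag{21}
$$

By (19) and (21),

$$
\|\Xi-\Phi\|\le\|(1-f)\Phi\|+C\varepsilon^{1/2}\|\Phi\|_+\le C\delta.
$$

The generator changes $\mathcal N$ by at most two, so $Gf\Phi=(\mathbb H+\mathcal E)f\Phi$. Using (5), we obtain

$$
i\dot\Xi-\mathcal G\Xi=(i\dot R-[G,R])f\Phi+R[f,\mathbb H]\Phi-R\mathcal Ef\Phi-\mathbf 1^{>3M}\mathcal G\Xi. \tag{22}
$$

The first term has norm at most $C\delta$ by (19) and (21).

We estimate the next two terms by duality. Let $\eta\in\mathcal F^{\le3M}$ be a unit vector and put $\zeta=R\eta$. By (18),

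$$
\|\zeta\|\le1,\qquad \|(\mathcal N+1)\zeta\|\le4M,\qquad \|\zeta\|_+\le C\sqrt\ell/\delta. \tag{23}
$$

**The cutoff term.** Put $D=f(\mathcal N)-f(\mathcal N+2)$. Then $[f,\mathbb H]=DP-P^*D$, and

$$
0\le D\le\tfrac2M\,\mathbf 1(M-1\le\mathcal N<2M).
$$

By (11), (21), (23) and $\ell\le\delta M$,

$$
\begin{aligned}
|\langle\zeta,[f,\mathbb H]\Phi\rangle|&\le\frac2M\|P\mathbf 1^{\le3M}\Phi\|+\|P\zeta\|\,\|D\Phi\|\\
&\le\frac CM(\delta M+\ell)+C\Bigl(M+\frac\ell\delta\Bigr)\frac\delta M\le C\delta.
\end{aligned}
$$

**The error term.** By (14), (16), (21) and (23),

$$
\begin{aligned}
|\langle\zeta,\mathcal Ef\Phi\rangle|&\le C\sqrt{\frac\ell N}\Bigl(\|(\mathcal N+1)\zeta\|\,\|\Phi\|_++\|(\mathcal N+1)f\Phi\|\,\|\zeta\|_+\Bigr)+C\frac{M\ell}N\|\zeta\|_+\|\Phi\|_+\\
&\le C\frac{\ell M}{\sqrt N}+C\frac{M\ell}{N}\cdot\frac\ell\delta\le C\frac{\ell M}{\sqrt N}.
\end{aligned}
$$

The last step uses $\ell/\delta\le M\le\sqrt N$.

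**The boundary term.** Only $P^*$, $E_1^*$, $E_2^*$ and $E_3^*$ contribute to the last term of (22), and they act on the sectors $3M-1$ and $3M$. By (20), $\|e^{\mathcal N}\Xi\|\le e^{2M}$, so $\|\mathbf 1^{\ge3M-1}\Xi\|\le e^{1-M}$. Taking adjoints in (15) and recalling $\lambda=e^\ell$, we find

$$
\|\mathbf 1^{>3M}\mathcal G\Xi\|\le CNe^{\ell-M}\le CNe^{-N^{1/4}}\le C\delta.
$$

Adding the four estimates proves the lemma. ∎

## 7 Conclusion of the proof of the main results

*Proof of Theorem 1.* The left side of (7) is at most $4$. We may therefore assume that $N$ is large and $\ell\le N^{1/4}$. Choose

$$
M=\bigl\lceil(N/\ell^2)^{1/3}+2N^{1/4}\bigr\rceil,
$$

which meets the conditions of Section 6.

Let $r=i\dot\Xi-\mathcal G\Xi$. By (13) and the symmetry of $\mathcal G$,

$$
\frac d{dt}\|\Phi_N-\Xi\|^2\le2\|\Phi_N-\Xi\|\,\|r\|.
$$

At time zero,

$$
\|\Phi_N(0)-\Xi(0)\|=\|\mathbf 1^{\le N}(\Phi_0-\Xi(0))\|\le C\delta.
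$$

Lemma 8 and the triangle inequality now give

$$
\|\Phi_N-\Phi\|^2\le C\Bigl(\frac1M+\frac{\ell^2}{M^2}+\frac{\ell^2M^2}N\Bigr)\le C\biggl[\Bigl(\frac{\ell^2}N\Bigr)^{1/3}+\frac{\ell^2}{\sqrt N}\biggr].
$$

Since $U$ is unitary, the left side of (7) equals $\|\Phi_N-\mathbf 1^{\le N}\Phi\|^2$, which is at most $\|\Phi_N-\Phi\|^2$. This proves (7). The two special cases follow on inserting $\ell=\beta\log N$ and $\ell=N^\kappa$. ∎

*Proof of Corollary 2.* By (8) and $\|\Phi_N-\Phi\|\to0$,

$$
\langle u,\gamma^{(1)}_{\Psi_N}u\rangle=\langle\Phi_N,(1-\mathcal N/N)_+\Phi_N\rangle\to1.
$$

The density matrix is nonnegative and has trace at most one, so $\gamma^{(1)}_{\Psi_N}-|u\rangle\langle u|\to0$ in trace norm.

Since $a>-a^*$, the proof of Lemma 3 also applies to $\varphi$. Subtracting the two equations gives

$$
\frac d{dt}\|u-\varphi\|\le C\|u-\varphi\|+C\bigl\|w_N*|\varphi|^2-a|\varphi|^2\bigr\|.
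$$

The last term is bounded and tends to zero for each $t$. Dominated convergence and Grönwall's lemma give $\|u-\varphi\|\to0$. ∎
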